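\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Fn}{Fn}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}

\title[Short proofs on weight and net weight]
{Short proofs of the Dow--Juh\'asz theorems\\ on weight and net weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dow and Juh\'asz used elementary submodels to construct, in ZFC, a refinement
of the real line that is in $C(\omega_1)$ and has no countable network. We show
that it suffices to well-order the reals and declare every set of order type
less than $\omega^2$ closed. We also give short, self-contained proofs of the
other theorems of their paper. In particular, every topology of uncountable
weight on a subset of $\omega_1$ has a non-stationary subspace of uncountable
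weight. This removes the extra hypotheses from their two theorems on weight.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{network} for a space $X$ is a family of subsets of $X$ such that every
open set is a union of members of the family. The space $X$ is in
$C(\omega_1)$ if, whenever a neighborhood $U(y)$ is assigned to each point $y$
of an uncountable set $Y\subset X$, there is an uncountable $Z\subset Y$ with
$x\in U(y)$ for all $x,y\in Z$. Every space with a countable network is in
$C(\omega_1)$.

\subsection*{Known results}
The class $C(\omega_1)$ was introduced, under another name, by Hart and Kunen
\cite{HK}. Juh\'asz, Soukup and Szentmikl\'ossy \cite[Theorem~1.5]{JSS} proved
that under CH every regular space in $C(\omega_1)$ has a countable network, and
asked whether ``regular'' can be weakened to ``Hausdorff''. The main theorem of
Dow and Juh\'asz \cite[Theorem~2]{DJ} says that it cannot:
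\begin{itemize}
\item[(A)] Some refinement of the Euclidean topology on $\R$ is in
$C(\omega_1)$ and has no countable network.
\end{itemize}
They prove three more theorems \cite[Theorems 5--7]{DJ}:
\begin{itemize}
\item[(B)] After adding any number of Cohen reals to a model of CH, every
regular space in $C(\omega_1)$ has a countable network.
\item[(C)] Every regular topology of uncountable weight on a stationary subset
of $\omega_1$ has a non-stationary subspace of uncountable weight.
\item[(D)] The same conclusion holds for every topology on $\omega_1$ in which
all final segments have uncountable weight.
\end{itemize}
The proofs in \cite{DJ} are the only earlier ones that I know. All four use
elementary submodels.

\subsection*{What is new}
Theorem~\ref{main} gives a simpler proof of (A). The construction in \cite{DJ}
enumerates the traces of countable elementary submodels, each $\mathfrak c$
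times. It uses this enumeration to attach a convergent sequence to each real,
verifies a guessing property at complete accumulation points, and then quotes
the Erd\H os--Specker theorem. We make \emph{all} sets of small order type
closed at once, so nothing has to be guessed. The submodels, the enumeration,
the convergence requirement and the accumulation points all disappear, and the
one free set argument that remains is given in full. The conclusion is also
stronger than (A): no uncountable subspace has a countable network.

The space in \cite{DJ} is first countable, although this is not part of (A).
Theorem~\ref{tree} recovers that feature by a second, explicit construction.

Theorem~\ref{cohen} proves (B) by a single diagonalization. Unlike the proof in
\cite{DJ}, it builds no auxiliary space in an intermediate extension, and it
does not quote the CH theorem of \cite{JSS}.

Theorem~\ref{weight} contains both (C) and (D). It assumes neither regularity
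nor anything about final segments, and its proof uses no submodels.

The four proofs are independent of one another and use only textbook facts.

\section{The main theorem}

Fix any well-ordering $\prec$ of $\R$. Order types, and the word ``above'',
refer to $\prec$ in this section. Call $A\subset\R$ \emph{small} if its order
type is less than the ordinal $\omega^2$. The union of two small sets is small:
if a set of type $\omega^2$ is split in two, one part has infinite intersection
with infinitely many of the consecutive blocks of type $\omega$. Hence the sets
\[
B\setminus A\qquad(B\text{ a rational open interval, }A\text{ small})
\]
form a base for a topology $\tau$. It refines the Euclidean topology, so it is
Hausdorff.

\begin{theorem}\label{main}
The space $(\R,\tau)$ is in $C(\omega_1)$, and none of its uncountable
subspaces has a countable network.
\end{theorem}

\begin{proof}
\emph{No countable network.} Suppose that an uncountable subspace $Y$ has a
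countable network. Shrinking $Y$, we may assume that it has order type
$\omega_1$. List the uncountable members of the network as $N_0,N_1,\dots$,
allowing repetitions. Each is cofinal in $Y$, so we can choose
$a_0\prec a_1\prec\cdots$ with $a_n\in N_n$. The set
$Y\setminus\{a_n:n<\omega\}$ is open in $Y$ and includes no $N_n$. It is
therefore a countable union of countable sets, which is absurd.

\emph{The property $C(\omega_1)$.} Let $U$ be a neighborhood assignment on an
uncountable set $Y$. Shrinking $Y$, we may assume that it has order type
$\omega_1$ and that, for a single rational interval $B$ and some small sets
$A_y$,
\[
y\in B\setminus A_y\subset U(y)\qquad(y\in Y).
\]
Call $F\subset Y$ \emph{free} if $x\notin A_y$ for all $x,y\in F$. It suffices
to find an uncountable free set. Suppose that all free sets are countable. By
recursion on $\xi\le\omega^2$, let $Y_\xi$ be the set of points of $Y$ strictly
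above the countable set
\[
\bigcup_{\eta<\xi}\ \bigcup_{x\in F_\eta}\bigl(\{x\}\cup(A_x\cap Y)\bigr),
\]
and let $F_\xi$ be a maximal free subset of $Y_\xi$. Pick $y\in Y_{\omega^2}$.
For each $\xi<\omega^2$ we have $y\in Y_\xi\setminus F_\xi$, so
$F_\xi\cup\{y\}$ is not free. As $y\notin A_x$ for all $x\in F_\xi\cup\{y\}$,
the set $A_y$ must meet $F_\xi$. But each $F_\xi$ lies above all the earlier
ones, so $A_y$ has order type at least $\omega^2$, a contradiction.
\end{proof}

This completes the proof of (A). Refining a topology by making the members of
an ideal closed is a classical device; see, for example, \cite{Kuba}. The
existence of the free set is a case of the Erd\H os--Specker theorem \cite{ES},
and the idea of deriving $C(\omega_1)$ from a bound on order types comes from
\cite{DJ}.

\section{An explicit first countable example}

Let $T$ be the tree of all injective functions from countable ordinals into
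$\omega$, and let $P(t)$ be the set of proper initial segments of $t\in T$.
Identify $t$ with the well-ordering
\[
R_t=\{(t(\xi),t(\eta)):\xi\le\eta<\dom t\}\subset\omega\times\omega,
\]
and identify $2^{\omega\times\omega}$ with the Cantor set, so that
$T\subset\R$. Put $P(x)=\emptyset$ for $x\in\R\setminus T$.

The proof below includes two classical facts about $T$ (see \cite{To}). It is
not a countable union of antichains, by Kurepa's diagonal argument, and each of
its uncountable subsets contains an uncountable antichain.

\begin{theorem}\label{tree}
The sets $B\setminus P(x)$, where $B$ is a rational open interval containing
$x$, form local bases at the points $x$ for a first countable refinement of the
Euclidean topology. This refinement is in $C(\omega_1)$ and has no countable
network.
\end{theorem}

\begin{proof}
For $t\in T$, the $R_t$-downward closed subsets of $\ran t$ form a compact
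subset of $2^\omega$. Its image under the continuous map
$D\mapsto R_t\cap(D\times D)$ is $P(t)\cup\{t\}$. Thus $P(x)\cup\{x\}$ is
Euclidean closed for every $x$, and $B\setminus P(x)$ is a Euclidean
neighborhood of each of its points other than $x$. The first assertion follows.

Suppose that $\{N_n:n<\omega\}$ is a network. For $t\in T$ choose $c(t)<\omega$
with $t\in N_{c(t)}\subset\R\setminus P(t)$. Then $c(s)\ne c(t)$ whenever
$s\in P(t)$. So the recursion $f(\alpha)=c(f{\restriction}\alpha)$ never
repeats a value, and defines an injection $\omega_1\to\omega$. This is absurd.

For $C(\omega_1)$ we may fix the interval $B$ as before. It then suffices to
find, in a given uncountable $Y\subset\R$, an uncountable $Z$ with
$x\notin P(y)$ for all $x,y\in Z$. If $Y\setminus\bigcup_{y\in Y}P(y)$ is
uncountable, take this set. Otherwise uncountably many $y\in Y\cap T$ have a
proper extension $y'\in Y\cap T$. Keep uncountably many of them for which
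$y'(\dom y)$ has the same value $n$. Then $y$ is the part of $y'$ before the
unique occurrence of $n$. So distinct $y$'s have incomparable extensions $y'$,
and these extensions form the required set $Z$.
\end{proof}

\section{Cohen extensions}

We need three immediate consequences of the definitions.
\begin{enumerate}
\item[(i)] If $X\in C(\omega_1)$ and $U_\alpha$ is a neighborhood of $x_\alpha$
for $\alpha<\omega_1$, then there is an uncountable $I\subset\omega_1$ with
$x_\alpha\in U_\beta$ for all $\alpha,\beta\in I$. Indeed, either one point
occurs uncountably often, or uncountably many of the points are distinct.
\item[(ii)] Every $X\in C(\omega_1)$ is hereditarily separable. Otherwise we
could choose $x_\alpha\notin\cl\{x_\xi:\xi<\alpha\}$ for all $\alpha<\omega_1$,
contrary to (i).
\item[(iii)] If $X$ is regular and has no countable network, and $\mathcal F$
is a countable family of subsets of $X$, then there are a point $x$ and an open
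$U\ni x$ such that no $F\in\mathcal F$ satisfies $x\in F\subset\cl U$.
\end{enumerate}
The case $\kappa=0$ of the next theorem is the CH theorem of \cite{JSS}. The
device of restricting a $\Delta$-system of conditions to a submodel is taken
from \cite{DJ}.

\begin{theorem}\label{cohen}
Assume CH, and let $\kappa$ be any cardinal. Then $\PP=\Fn(\kappa,2)$ forces
that every regular space in $C(\omega_1)$ has a countable network.
\end{theorem}

\begin{proof}
Suppose that some condition forces $\dot X$ to be a counterexample. The part of
$\PP$ below that condition is isomorphic to a poset of the same form, so we may
assume that the condition is trivial. By CH there is, for large regular
$\theta$, an $M\prec H(\theta)$ of size $\aleph_1$ with $M^\omega\subset M$ and
$\PP,\dot X\in M$. List as $\langle\dot F_\xi:\xi<\omega_1\rangle$ all names in
$M$ for subsets of $\dot X$. Every proper initial segment of this list is in
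$M$. By (iii), the maximum principle and elementarity, there are names
$\dot x_\alpha,\dot U_\alpha\in M$ for a point and an open neighborhood of it
such that
\begin{equation}\label{diag}
\Vdash\ \neg\bigl(\dot x_\alpha\in\dot F_\xi\subset\cl\dot U_\alpha\bigr)
\qquad(\xi<\alpha<\omega_1).
\end{equation}

Let $\dot I$ name a set given by (i) for these points and neighborhoods. For
uncountably many $\alpha$ there is a condition $p_\alpha$ forcing
$\alpha\in\dot I$. By the $\Delta$-system lemma, there is an uncountable set
$J$ of such $\alpha$ for which the $p_\alpha$ are pairwise compatible. Put
$q_\alpha=p_\alpha{\restriction}(\kappa\cap M)\in M$. Then
\begin{equation}\label{pair}
q_\alpha\cup q_\beta\Vdash\dot x_\alpha\in\dot U_\beta
\qquad(\alpha,\beta\in J).
\end{equation}
Otherwise, by elementarity, some $r\in M$ extending $q_\alpha\cup q_\beta$
forces $\dot x_\alpha\notin\dot U_\beta$. As $\dom r\subset M$, this $r$ is
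compatible with $p_\alpha\cup p_\beta$, which forces the opposite.

For $\delta\le\omega_1$ let $\dot E_\delta$ name the set
\[
\cl\{\dot x_\alpha:\alpha\in J\cap\delta,\ q_\alpha\in\dot G\},
\]
where $\dot G$ names the generic filter. For $\delta<\omega_1$ we can take
$\dot E_\delta\in M$, because $M^\omega\subset M$. By (ii), it is forced that
this increasing sequence of sets reaches $\dot E_{\omega_1}$ at a countable
stage. By the ccc, one $\delta<\omega_1$ bounds all possible values of the
first such stage. So $\Vdash\dot E_{\omega_1}=\dot E_\delta$, and
$\dot E_\delta$ is $\dot F_\xi$ for some $\xi$.

Take $\beta\in J$ with $\beta>\xi$. The condition $q_\beta$ forces
$\dot x_\beta\in\dot E_{\omega_1}$, and by \eqref{pair} it forces
$\dot E_{\omega_1}\subset\cl\dot U_\beta$. This contradicts \eqref{diag}.
\end{proof}

\section{Weight and non-stationary subspaces}

\begin{theorem}\label{weight}
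Let $X\subset\omega_1$ carry an arbitrary topology. If every non-stationary
subspace of $X$ is second countable, then $X$ is second countable.
\end{theorem}

Say that a family of open subsets of $X$ is a \emph{base on} $Y\subset X$ if
its traces on $Y$ form a base for $Y$. It is then a base on every subset of
$Y$. We use the standard fact that every base of a second countable space
includes a countable base \cite[Theorem~1.1.15]{En}. Step~1 below is a familiar
kind of argument in the reflection of weight; compare \cite{HJ}. Step~2 adapts
the use of countable witnesses in \cite{DJ}.

\begin{proof}
Countable sets are non-stationary. So we can choose an increasing sequence
$\langle\mathcal B_\gamma:\gamma<\omega_1\rangle$ of countable families of open
sets such that $\mathcal B_\gamma$ is a base on $X\cap\gamma$.

\smallskip
\emph{Step 1: $\bigcup_\gamma\mathcal B_\gamma$ is a base for $X$.}
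First, $X$ is hereditarily separable. Otherwise there are points
$x_\alpha\notin\cl\{x_\xi:\xi<\alpha\}$ for $\alpha<\omega_1$, and no
uncountable set of these points is separable. This contradicts the hypothesis,
since every uncountable subset of $\omega_1$ has an uncountable non-stationary
subset (remove its limit points in the order topology).

Now let $V$ be open and $x\in V$. Choose $\gamma>x$ so that
$(X\setminus V)\cap\gamma$ is dense in $X\setminus V$. Choose
$B\in\mathcal B_\gamma$ with $x\in B$ and $B\cap\gamma\subset V$. The open set
$B$ misses a dense subset of $X\setminus V$, so $B\subset V$.

\smallskip
\emph{Step 2: for every $\beta<\omega_1$ there is $\gamma\in(\beta,\omega_1)$
such that $X\setminus[\beta,\gamma)$ is second countable.}
Suppose that this fails for $\beta$. Then for each $\gamma>\beta$ the family
$\mathcal B_\gamma$ is not a base on $Z_\gamma=X\setminus[\beta,\gamma]$. So
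there are $x\in Z_\gamma$ and an open $V\ni x$ such that each
$B\in\mathcal B_\gamma$ containing $x$ contains a point
$z_B\in Z_\gamma\setminus V$. The point $x$ and the points $z_B$ form a
countable set $I_\gamma\subset Z_\gamma$ on which $\mathcal B_\gamma$ is not a
base. Put
\[
C=\{\delta\in(\beta,\omega_1):I_\gamma\subset\delta
\text{ whenever }\beta<\gamma<\delta\},
\qquad A=\bigcup_{\gamma\in C}I_\gamma .
\]
The set $C$ is closed and unbounded. It misses $A$, because for
$\gamma,\delta\in C$ either $\delta\in[\beta,\gamma]$ or
$I_\gamma\subset\delta$. Hence $A$ is second countable. By Step~1 and the
standard fact above, some $\mathcal B_\gamma$ with $\gamma\in C$ is a base on
$A$. It is then a base on $I_\gamma$, a contradiction.

\smallskip
\emph{Step 3.} Apply Step~2 to $0$ to get $\beta$, and then to $\beta$ to get
$\gamma$. The three subspaces
\[
X\setminus[0,\beta),\qquad X\setminus[\beta,\gamma),\qquad
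X\setminus[\gamma,\omega_1)
\]
are second countable, the last because it is non-stationary. Let $\mathcal B$
be a countable family of open sets that is a base on each of them. Let $V$ be
open and $x\in V$. The point $x$ lies in two of the three subspaces, say $Y_1$
and $Y_2$, and $Y_1\cup Y_2=X$. Choose $B_i\in\mathcal B$ with $x\in B_i$ and
$B_i\cap Y_i\subset V$ for $i=1,2$. Then $x\in B_1\cap B_2\subset V$. So the
pairwise intersections of members of $\mathcal B$ form a countable base
for~$X$.
\end{proof}

Both (C) and (D) follow by contraposition.

\end{document}
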